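\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Uncalibrated DN map for a semilinear wave equation]{The uncalibrated Dirichlet-to-Neumann map for a semilinear wave equation on Lorentzian manifolds}
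\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\Box_gu+qu+au^m=0$, $m\geq4$, on a Lorentzian manifold of dimension at least three with timelike boundary. We show that the Dirichlet-to-Neumann map, known only up to arbitrary linear bijections of the spaces of sources and receivers, determines the manifold, the metric and the coefficients up to gauge on the part of $\supp a$ which can be probed from the boundary. The bijections need not be local or continuous. Nothing is assumed about conjugate points, the shape of the boundary, or the zeros of $a$. The proof uses Gaussian beams and waves with prescribed traces on null-geodesics.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a compact connected manifold of dimension $n\geq2$ with nonempty boundary. Equip $M=[0,T]\times N$ with a smooth Lorentzian metric
\begin{equation}\label{EqMetric}
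 g=-g_0(t,x')\,\dd t^2+g'(t,x'),
\end{equation}
where $g_0>0$ and $g'(t,\cdot)$ is a Riemannian metric on $N$. Put $\Sigma=[0,T]\times\pa N$ and $\Gamma=(0,T)\times\pa N$, and let $\nu$ be the outer unit normal of $\Sigma$. Fix an integer $m\geq4$ and real functions $q,a\in C^\infty(M)$. With $P=\Box_g+q$, we study the problem
\begin{equation}\label{EqMain}
 Pu+au^m=0\ \text{ on }M,\qquad u|_\Sigma=f,\qquad u=0\ \text{ near }t=0.
\end{equation}
The \emph{sources} $f$ belong to the space $\cF_+$ of real smooth functions on $\Sigma$ which vanish near $t=0$. The \emph{receivers} $h$ belong to the space $\cF_-$ of those which vanish near $t=T$. For small $f$, the problem has a unique small solution, which depends smoothly on $f$; see \cite{HUZ0,LLPT}. The Dirichlet-to-Neumann (DN) map is $\Lambda f=\pa_\nu u|_\Sigma$, and the receiver $h$ records the number
\[
 \langle\Lambda f,h\rangle=\int_\Sigma(\Lambda f)\,h\,\dd S_g .
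\]

Let $(\wt M,\wt g,\wt q,\wt a)$ be a second such system, with the same exponent $m$ and possibly a different dimension; its objects carry a tilde. We call the two DN maps \emph{equivalent} if there are linear bijections $A\colon\cF_+\to\wt\cF_+$ and $B\colon\cF_-\to\wt\cF_-$ such that, for all $f\in\cF_+$ and $h\in\cF_-$,
\begin{equation}\label{EqEquiv}
 \langle\wt\Lambda(\eps Af),Bh\rangle=\langle\Lambda(\eps f),h\rangle\quad\text{for all sufficiently small }\eps\in\R .
\end{equation}
Nothing else is required of $A$ and $B$, not even continuity. Thus the observer can superpose sources and can superpose receivers, but does not know where, when, or through which linear filter any of them acts. We ask what such uncalibrated data determine.

The use of nonlinear interactions to recover a spacetime goes back to Kurylev, Lassas and Uhlmann \cite{KLU}. See \cite{LUW,FLO} for further results on source-to-solution maps and \cite{AILT,HSUZ} for scattering data. The result closest to ours is due to Hintz, Uhlmann and Zhai \cite{HUZ}. For $n=3$, $m=4$ and $q=0$, they prove that $\Lambda$ determines $g$ and $a$ up to a diffeomorphism and a conformal gauge. They assume that the boundary is null-convex, that null-geodesics have no conjugate points, and that $a$ vanishes nowhere. Uhlmann and Zhang \cite{UZ} allow conjugate points, and recover the conformal class for derivative nonlinearities when the boundary is strictly null-convex. For the recovery of coefficients on a known spacetime, see \cite{HUZ0,FO,LLPT,LW,CLZ}. All these works compare the data through a given identification of the measurement sets. To our knowledge, those which recover the metric also require the nonlinearity to be nondegenerate throughout the region to be recovered.

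That a local interaction, given in an arbitrary basis, should determine the points of spacetime was proposed on physical grounds by Kempf \cite{Kempf}. Related facts are the uniqueness of finite tensor decompositions \cite{Kruskal} and the determination of a closed manifold from triple products of eigenfunctions, see \cite{SS}. Eigenfunctions form a complete system, whereas waves sent from the boundary are far from complete in spacetime. This is the main difficulty here.

We first record the gauge freedom. Besides diffeomorphisms, it consists of conformal changes and of rescalings of $u$. Set $\kappa=\frac{n-1}{2}$.

\begin{lemma}\label{LemmaGauge}
Let $c\neq0$ be a constant, and let $\beta\in C^\infty(M)$ satisfy $\pa_\nu\beta=0$ on $\Sigma$. Put
\[
 \wt g=e^{-2\beta}g,\qquad \wt q=e^{(\kappa+2)\beta}Pe^{-\kappa\beta},\qquad \wt a=c^{1-m}e^{(2-(m-1)\kappa)\beta}a .
\]
Then \eqref{EqEquiv} holds with $Af=ce^{\kappa\beta}f$ and $Bh=c^{-1}e^{\kappa\beta}h$.
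\end{lemma}

\begin{proof}
Conformal covariance of the wave operator gives
\begin{equation}\label{EqConf}
 (\Box_{e^{-2\beta}g}+\wt q)(e^{\kappa\beta}u)=e^{(\kappa+2)\beta}Pu .
\end{equation}
Hence $u\mapsto ce^{\kappa\beta}u$ maps solutions to solutions. It remains to note that $\wt\nu=e^\beta\nu$ and $\dd S_{\wt g}=e^{-n\beta}\dd S_g$.
\end{proof}

We write $x\leq y$ if $x=y$ or there is a future causal curve from $x$ to $y$, and $x\ll y$ if there is a future timelike one. The corresponding futures and pasts are denoted by $J^\pm$ and $I^\pm$. The region which can be probed from the boundary is $\U_g=J^+(\Gamma)\cap J^-(\Gamma)$, a relatively open subset of $M$. We shall recover the system on
\[
 \U_{g,a}=\U_g\cap\supp a .
\]
A function or map on $\U_{g,a}$ is called smooth if it extends smoothly to a neighborhood of each point. Its derivatives are well defined, because the interior of $\U_{g,a}$ is dense in $\U_{g,a}$. Let $u^f$, resp.\ $v^h$, be the solution of the linear equation $Pu=0$ with boundary value $f\in\cF_+$, resp.\ $h\in\cF_-$, which vanishes near $t=0$, resp.\ $t=T$. Our main theorem is the following.

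\begin{theorem}\label{ThmMain}
Let $m\geq4$ and $n,\wt n\geq2$, and suppose that $\Lambda$ and $\wt\Lambda$ are equivalent. Then there is a diffeomorphism $\Psi\colon\U_{g,a}\to\U_{\wt g,\wt a}$; if these sets are nonempty, then $n=\wt n$. Moreover, there are real smooth functions $\beta,c_+,c_-$ on $\U_{g,a}$, with $c_\pm\neq0$ and $\dd c_\pm=0$, such that
\begin{equation}\label{EqResult}
 \Psi^*\wt g=e^{-2\beta}g,\qquad \Psi^*\wt q=e^{(\kappa+2)\beta}Pe^{-\kappa\beta},\qquad
 \Psi^*\wt a=c_+^{-m}c_-^{-1}e^{(2-(m-1)\kappa)\beta}a,
\end{equation}
and such that, for all $f\in\cF_+$ and $h\in\cF_-$,
\begin{equation}\label{EqWaves}
 \Psi^*\wt u^{Af}=c_+e^{\kappa\beta}u^f,\qquad \Psi^*\wt v^{Bh}=c_-e^{\kappa\beta}v^h .
\end{equation}
\end{theorem}

If the nonlinearity is present everywhere, then the data determine the boundary and the calibration too, up to the transformations of Lemma~\ref{LemmaGauge}.

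\begin{cor}\label{CorSelf}
If in addition $a$ and $\wt a$ vanish nowhere, then $\Psi\colon\U_g\to\U_{\wt g}$ is a diffeomorphism of manifolds with boundary, $c=c_+=c_-^{-1}$ is locally constant, and on $\Gamma$ we have
\[
 \pa_\nu\beta=0,\qquad (Af)\circ\Psi=ce^{\kappa\beta}f,\qquad (Bh)\circ\Psi=c^{-1}e^{\kappa\beta}h .
\]
\end{cor}

For calibrated data we obtain the following statement.

\begin{cor}\label{CorCal}
Suppose that $\Sigma=\wt\Sigma$, that $\Lambda f=\wt\Lambda f$ for all small $f\in C_c^\infty(\Gamma)$, and that $\U_g\subset\supp a$. Then there are a diffeomorphism $\Psi\colon\U_g\to\U_{\wt g}$ with $\Psi|_\Gamma=\mathrm{Id}$ and a smooth function $\beta$ with $\beta=\pa_\nu\beta=0$ on $\Gamma$ such that \eqref{EqResult} holds on $\U_g$ with $c_\pm=1$.
\end{cor}

For $n=3$, $m=4$ and $q=\wt q=0$, the last conclusion reads $\Psi^*\wt g=e^{-2\beta}g$, $\Psi^*\wt a=e^{-\beta}a$, $\Box_ge^{-\beta}=0$. This is the main theorem of \cite{HUZ}, without the hypotheses on convexity and conjugate points, and with $a\neq0$ needed only on a dense set.

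\begin{remark}
In Theorem~\ref{ThmMain}, the set $\U_{g,a}$ cannot be replaced by $\U_g$. Let $Z,\wt Z$ be isospectral closed hyperbolic $3$-manifolds with different fundamental groups \cite{Vigneras}. Take the product metrics on $N=[0,1]\times Z$ and $\wt N=[0,1]\times\wt Z$, with $g_0=1$, $T<1/4$, and vanishing $q,a,\wt q,\wt a$. A real unitary map which intertwines the Laplacians of $Z$ and $\wt Z$ induces maps $A,B$ satisfying \eqref{EqEquiv}. Yet $\U_g$ and $\U_{\wt g}$ are not homeomorphic. Examples with $\U_{g,a}\neq\emptyset$ follow by attaching the same nonlinear system to both manifolds by a connected sum far from all boundaries.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{ThmMain} uses only the coefficient of $\eps^m$ in \eqref{EqEquiv}, so terms of order $u^{m+1}$ may be added to the equation. It does need $m\geq4$, as well as data on the whole lateral boundary. We do not know whether the theorem holds for $m=2,3$.
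\end{remark}

The usual strategy is to recover the jet of $g$ at the boundary and then to follow the same singular wave into both manifolds. It is not available here, since $A$ may turn a Gaussian beam into a wave about which nothing is known. Instead, we construct special solutions on one manifold at a time, and carry only approximate algebraic relations between them to the other manifold.

The paper is organized as follows. In Section~\ref{SWaves} we construct the linear waves that we need, in particular waves with prescribed traces on one or two null-geodesics. In Section~\ref{SInterior} we prove Theorem~\ref{ThmMain}. The boundary is treated last: the two corollaries are proved in Section~\ref{SBoundary}.

\section{Construction of linear waves}\label{SWaves}

This section concerns a single system. Each statement has a time-reversed version, which we use freely.

\subsection{Geometry of the extended manifold}

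Embed $N$ into a closed connected $n$-manifold $N_1$. Extend $q$ and $g$ to $\R\times N_1$, keeping the form \eqref{EqMetric}. The extension is globally hyperbolic, and from now on causal notions refer to it. Let $G$ be the forward fundamental solution of $P$ on $\R\times N_1$. Distances are measured with an auxiliary Riemannian metric. Put $M_1=[0,T]\times N_1$, and let $\|\cdot\|_k$ be the norm of $C^k(M_1)$. For $\delta>0$, set
\begin{gather*}
 \cO_\delta=(\delta,\infty)\times(N_1\setminus N),\qquad \cV_\delta^+=I^+(\cO_\delta),\\
 \cV_\delta^-=I^-\bigl((-\infty,T-\delta)\times(N_1\setminus N)\bigr).
\end{gather*}
A causal curve from the exterior to a point of $M$ has a final portion in $M$ which starts on the boundary. Conversely, each point of $\Gamma$ lies in $\cV_\delta^+\cap\cV_\delta^-$ for small $\delta$. Hence
\[
 \U_g=\bigcup_{\delta>0}\U^\delta,\qquad \U^\delta=M\cap\cV_\delta^+\cap\cV_\delta^- .
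\]

We work with the Fr\'echet spaces of complex-valued functions
\begin{align*}
 X_\delta&=\{u\in C^\infty(M_1)\colon Pu=0\text{ on }M,\ u=0\text{ for }t\leq\delta\},\\
 Y_\delta&=\{v\in C^\infty(M_1)\colon Pv=0\text{ on }M,\ v=0\text{ for }t\geq T-\delta\},
\end{align*}
and with their unions $X$ and $Y$ over $\delta>0$. No equation is imposed outside $M$. So the restrictions to $M$ of elements of $X$, resp.\ $Y$, are exactly the solutions $u^f$, resp.\ $v^h$, with complex $f,h$. By finite speed of propagation, every $u\in X_\delta$ is supported in $J^+([\delta,T]\times(N_1\setminus N^{\rm int}))$, which is a closed subset of $\cV^+_{\delta/2}$. Thus there is a compact set $K_\delta\subset\U_g$ such that
\begin{equation}\label{EqSupp}
 M\cap\supp u\cap\supp v\subset K_\delta,\qquad u\in X_\delta,\ v\in Y_\delta .
\end{equation}

As in \cite{KLU,LLPT}, conjugate points are dealt with by using earliest arrivals. Call a future null-geodesic segment from $p\in\cO_\delta$ to $z\neq p$ \emph{direct} if it has an achronal prolongation to the past of $p$. We use the following standard facts on null cut points in globally hyperbolic manifolds \cite[Chapter~9]{BEE}, \cite[Chapter~10]{ONeill}. A direct segment is the only causal curve from $p$ to $z$. It contains no point conjugate to $p$, and it has an achronal prolongation beyond $z$. All nearby null segments are direct. Moreover, the endpoints of a causal curve which is not a reparameterized null-geodesic are chronologically related. Note that two direct segments which arrive at $z$ in different directions meet only at $z$.

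The \emph{retarded time} of a direct segment starting at $p=(r_0,x')$ is the function
\[
 \phi(x)=\sup\{r\colon (r,x')\leq x\}.
\]
It satisfies $\phi\leq t$, it is nondecreasing along future causal curves, and $\{\phi\geq r\}=J^+((r,x'))$ is closed.

\begin{lemma}\label{LemmaGeo}
\begin{enumerate}
\item The directions of the direct segments ending at a point $z\in\cV_\delta^+$ form a nonempty open set.
\item Let $\sigma$ be a direct segment starting at $p=(r_0,x')$. Then $\phi=r_0$ on $\sigma$, and $\phi$ is smooth near $\sigma\setminus\{p\}$. Its gradient there is null, nonzero, and tangent to $\sigma$.
\item Let $z_1\neq z_2$ be points of $\cV_\delta^+$. After possibly interchanging them, there are direct segments to $z_1$, in an open set of directions, whose retarded times satisfy $\phi(z_2)<\phi(z_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $x'\in N_1\setminus N$ such that the line $\R\times\{x'\}$ misses $z$ and its retarded time satisfies $\phi(z)>\delta$. The point $p_0=(\phi(z),x')$ satisfies $p_0\leq z$ and $p_0\not\ll z$. So it is joined to $z$ by an achronal null segment. Removing a short initial piece gives a direct segment.

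(2) Null-geodesics close to $\sigma$ which start at $(r,x')$ are achronal until slightly beyond the end of $\sigma$. Hence $\phi=r$ on them. The map $(r,\eta)\mapsto\exp_{(r,x')}\eta$, with $\eta$ null, is a local diffeomorphism along $\sigma\setminus\{p\}$. Indeed, for fixed $r$ it is an immersion with tangent space $\dot\sigma^\perp$, and its $r$-derivative is a Jacobi field $J$ with $g(J,\dot\sigma)=g(\pa_t,\dot\sigma(0))\neq0$. The claim follows.

(3) Choose a line as in (1) which misses both points, and order them so that $\phi(z_1)\geq\phi(z_2)$. Let $\sigma$ be an achronal segment from $p_0=(\phi(z_1),x')$ to $z_1$, and let $p\in\sigma$ be close to $p_0$. If $z_2\notin J^+(p)$, then all direct segments near the part of $\sigma$ after $p$ have the required property. If $z_2\in J^+(p)$, then $z_2$ lies on the same geodesic, because $p_0\not\ll z_2$. We may then assume that $z_2$ precedes $z_1$ on it. Take a direct segment from some $p'$ to $z_1$ in any other direction. It is the only causal curve from $p'$ to $z_1$, so $z_2\notin J^+(p')$.
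\end{proof}

\subsection{Construction of Gaussian beams}\label{SsBeams}

A \emph{ray} is a future null-geodesic segment $\gamma$ from a point of $\cO_\delta$ to $\{t=T\}$. It lies in $\cV_\delta^+$, and it may enter, leave and touch $M$ in any way. Use coordinates $(t,\xi)$, $\xi\in\R^n$, in which $\gamma=\{\xi=0\}$.

We recall the construction of Gaussian beams \cite{Ralston,FO}. Let $\theta$ be a nonzero constant multiple of the covector dual to the affine tangent of $\gamma$. There is a smooth phase $\varphi$ near $\gamma$ such that
\[
 \varphi=0\text{ and }\dd\varphi=\theta\text{ on }\gamma,\qquad \operatorname{Im}\varphi\geq c|\xi|^2,
\]
and such that $g(\nabla\varphi,\nabla\varphi)$ vanishes to infinite order on $\gamma$. Let $\cL=2\nabla\varphi+\Box_g\varphi$. For $\alpha\in\mathbb N_0^n$, solve the transport equations
\[
 \cL b_{\alpha,0}=0,\qquad \cL b_{\alpha,j}=\ii Pb_{\alpha,j-1}\quad(j\geq1)
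\]
to infinite order on $\gamma$, with values $\xi^\alpha$ and $0$, respectively, at the initial time of $\gamma$. These are linear ODEs for the Taylor coefficients in $\xi$. The operator $\cL$ does not lower the order of vanishing on $\gamma$, and $P$ lowers it by at most two. Therefore:
\begin{equation}\label{EqAmp}
 \parbox{0.85\textwidth}{$b_{\alpha,j}=O(|\xi|^{|\alpha|-2j})$, and for all $t$ and $l$ the Taylor terms of degree $l$ of the $b_{\alpha,0}$, $|\alpha|=l$, form a basis of the homogeneous polynomials of degree $l$ in $\xi$.}
\end{equation}

Let $\chi$ be a cutoff to a thin tube around $\gamma$ which vanishes before the initial time of $\gamma$. We take $\chi=1$ near $\gamma$, except along an arbitrarily short initial piece where the tube lies in $\cO_\delta$. Form a Borel sum of the series below. Applying $P$ to it gives a term supported in $\cO_\delta$ and an $O(\tau^{-\infty})$ error, which we remove with $G$. This yields $u_\alpha^\tau\in X_\delta$, $\tau\geq1$, with
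\begin{equation}\label{EqBeam}
 u^\tau_\alpha\sim\chi e^{\ii\tau\varphi}\sum_{j\geq0}\tau^{-j}b_{\alpha,j}\ \text{ in }C^\infty(M_1),\qquad \|u_\alpha^\tau\|_k\leq C_{k,\alpha}\tau^k .
\end{equation}
We call $u^\tau=u^\tau_0$ the \emph{beam} along $\gamma$. Its leading amplitude does not vanish on $\gamma$. The construction is uniform under small perturbations of $\gamma$. By prolonging a direct segment, we obtain a beam which is nonzero at any given point of $M_1\cap\cV_\delta^+$.

Call a differential operator $D$ \emph{reduced} at $y$ if its principal symbol at $y$ does not vanish identically on the light cone. A homogeneous polynomial which vanishes on the light cone is divisible by the symbol of $P$. By induction on the order, every operator of order at most $d$ equals $D'+D''P$ at $y$, where $D'$ is zero or reduced and $D''$ has order at most $d-2$.

\begin{lemma}\label{LemmaJets}
\begin{enumerate}
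\item Let $y_1,\dots,y_l\in M_1\cap\cV_\delta^+$ be distinct, with $t(y_1)\geq t(y_i)$ for all $i$. Let $\ell(u)=\sum_iD_iu(y_i)$, where $D_1$ is reduced at $y_1$. Then there are infinitely many directions of direct segments to $y_1$ for which the beam along the prolonged segment satisfies $\liminf_{\tau\to\infty}|\ell(u^\tau)|>0$.
\item Let $y\in M\cap\cV_\delta^+$. If $w$ is smooth and $Pw=O(\dist(\cdot,y)^{d-1})$, then the $d$-jet of $w$ at $y$ is the $d$-jet of an element of $X_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The null directions at $y_1$ form a sphere $S^{n-1}$ with $n\geq2$. So the principal symbol of $D_1$ is nonzero on a dense open set of them. Choose a direct segment for each admissible direction in this set. All but finitely many of these segments miss $y_2,\dots,y_l$, and so do their prolongations. If $D_1$ has order $k$, then \eqref{EqBeam} gives $\ell(u^\tau)=c\tau^k+O(\tau^{k-1})$ with $c\neq0$. This proves (1).

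By (1), the functionals on $d$-jets at $y$ which annihilate $X_\delta$ are those of the form $D''P$. This is the dual form of (2).
\end{proof}

In particular, evaluations at distinct points of $\U_g$ are linearly independent on $X$, and $1$-jets of elements of $X$ at points of $\U_g$ are arbitrary. Also, a second order operator which annihilates $X$ on an open subset of $\U_g$ is a multiple of $P$ there.

\subsection{Construction of progressing waves}

Beams have no sharp front. We therefore also use the classical progressing waves \cite[Chapter~VI]{CH}. They are constructed on $\R\times N_1$ and then restricted to $M_1$.

\begin{lemma}\label{LemmaProg}
Let $\sigma$ be a direct segment ending at $z$, with retarded time $\phi$. Let $\zeta$ be a smooth function near $z$ which is constant along the integral curves of $\nabla\phi$. There are an open interval $I\ni\phi(z)$ and a continuous linear map $U_\zeta\colon C_c^\infty(I)\to X_\delta$ such that $U_\zeta f=0$ on $\{\phi<\min\supp f\}$ and, for $x$ near $z$,
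\begin{equation}\label{EqProg}
 U_\zeta f(x)=\zeta(x)b(x)f(\phi(x))+\int_{-\infty}^{\phi(x)}R(x,r)f(r)\,\dd r .
\end{equation}
Here $b$ is smooth, $b(z)\neq0$, and $R$ is smooth on $\{r\leq\phi(x)\}$.
\end{lemma}

\begin{proof}
Take $I\subset(\delta,\infty)$. We work in a thin tube of integral curves of $\nabla\phi$ around $\sigma$, which begins just after the initial point of $\sigma$ and ends just after $z$. Extend $\zeta$ along these curves, and let $\cL_\phi=2\nabla\phi+\Box_g\phi$. Choose a solution of $\cL_\phi b=0$ with $b(z)\neq0$ and small transversal support. Put $b_0=\zeta b$, and solve $\cL_\phi b_{j+1}=-Pb_j$ with the same transversal support. By Borel's lemma there is a smooth function $\hat b(x,\rho)$, again with this support, whose Taylor series at $\rho=0$ is $\sum_jb_{j+1}\rho^j/j!$. Define
\[
 Wf=b_0f(\phi)+\int_0^\infty\hat b(\cdot,\rho)f(\phi-\rho)\,\dd\rho .
\]
An integration by parts shows that $PWf=\int e(\cdot,r)f(r)\,\dd r$, where $e$ is smooth and vanishes for $r\geq\phi(x)$.

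Let $\chi_0(t)$ increase from $0$ to $1$ before $z$, while the tube is still in $\cO_\delta$. Let $\chi_1(t)$ decrease from $1$ to $0$ shortly after $t(z)$. Set
\[
 U_\zeta f=\chi_0\chi_1Wf-G\bigl(\chi_0P(\chi_1Wf)\bigr).
\]
Then $PU_\zeta f=[P,\chi_0]Wf$ is supported in $\cO_\delta$. The support property holds because $\{\phi\geq r\}$ is a future set. The term $[P,\chi_1]Wf$ does not influence a neighborhood of $z$. The contribution of $e$ has a smooth kernel which vanishes for $r>\phi(x)$. This gives \eqref{EqProg}. Continuity follows from energy estimates.
\end{proof}

\subsection{Control along null-geodesics}

We parameterize null segments by $t$, and prolong them slightly at both ends when convenient.

\begin{lemma}\label{LemmaTrace}
Let $\gamma\colon[t_0,t_2]\to M_1$ be a null segment, and let $t_1\in[t_0,t_2]$ satisfy $\gamma(t_1)\in\cV_\delta^+$. For every $\psi\in C^\infty([t_0,t_2])$ which vanishes on $[t_0,t_1)$ there is $u\in X_\delta$ with $u\circ\gamma=\psi$. For each $k$ we have $\|u\|_k\leq C\|\psi\|_{C^{k'}}$, where $C$ and $k'$ are independent of $\psi$ and uniform under small perturbations of $\gamma$.
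\end{lemma}

\begin{proof}
If $t_1=t_0$, first extend $\psi$ to a slightly longer segment in $\cV_\delta^+$, so that it vanishes near the new initial point. Let $z\in\gamma\cap\cV_\delta^+$, and choose a direct segment to $z$ which is not tangent to $\gamma$. Then $r=\phi$ is a coordinate on $\gamma$ near $z$; put $r_0=\phi(z)$. By \eqref{EqProg}, the equation $U_1f=\psi$ on $\gamma$ is a Volterra equation of the second kind near $r_0$, with a smooth kernel. For small $\eta>0$, we solve it and cut off $f$ beyond $r_0+\eta$. Since $\phi$ is monotone along all of $\gamma$, we obtain the following local statement:
\begin{equation}\label{EqLocal}
 \parbox{0.85\textwidth}{if $\psi=0$ on $\gamma\cap\{\phi<r_0-\eta\}$, then there is $f$, vanishing for $r<r_0-\eta$, such that $U_1f=\psi$ on $\gamma\cap\{\phi\leq r_0+\eta\}$.}
\end{equation}
Moreover, $\|f\|_{C^k}\leq C_k\|\psi\|_{C^k}$.

Finitely many of the arcs $\{|\phi-r_0|<\eta\}$ cover the part of $\gamma$ where $\psi$ may be nonzero. Proceed along a chain of such arcs in order of increasing time, applying \eqref{EqLocal} each time to the remaining error. Each step loses finitely many derivatives. The same operators $U_1$ work for all nearby segments, with uniform bounds.
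\end{proof}

\begin{lemma}\label{LemmaTwo}
Let $\gamma_1,\gamma_2$ be rays which do not lie on the same geodesic. Let $\ell$ be a continuous linear functional on $X_\delta$ such that $\ell(u)=0$ whenever $u$ vanishes on $\gamma_1$, and also whenever $u$ vanishes on $\gamma_2$. Then $\ell$ is a linear combination of the evaluations at the points of $\gamma_1\cap\gamma_2$.
\end{lemma}

\begin{proof}
The set $\gamma_1\cap\gamma_2$ is finite, since the tangent directions differ at each common point. By Lemma~\ref{LemmaTrace}, there are distributions $\mu_i$ supported on $\gamma_i$ such that $\ell(u)=\mu_1(u|_{\gamma_1})=\mu_2(u|_{\gamma_2})$. If one of them is zero, so is $\ell$. Otherwise, let $z_i$ be the last point of $\supp\mu_i$.

Suppose that $z_1\neq z_2$. By Lemma~\ref{LemmaGeo}(3), we may assume that there is a direct segment to $z_1$, not tangent to $\gamma_1$, with $\phi(z_2)<\phi(z_1)$. Apply \eqref{EqLocal} on $\gamma_1$, with small $\eta$, to a test function $\psi$ supported close to $z_1$. The wave $U_1f$ equals $\psi$ near $\supp\mu_1$ and vanishes near $\supp\mu_2$. Hence $\mu_1(\psi)=0$ for all such $\psi$, contradicting $z_1\in\supp\mu_1$.

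Thus $z_1=z_2=:z$. Choose a direct segment to $z$ which is tangent to neither ray. Use $r=\phi$ as the coordinate on both rays near $z$, and put $r_0=\phi(z)$. Three distinct null directions are linearly independent. Hence there is a function $\zeta$ as in Lemma~\ref{LemmaProg} which vanishes on $\gamma_1$ near $z$ and has a simple zero at $z$ along $\gamma_2$.

On $\gamma_1$, the first term of \eqref{EqProg} is absent for $U_\zeta f$. Solving the Volterra equation for $U_1$, we find an integral operator $S$, with kernel smooth on $\{r'\leq r\}$ and zero for $r'>r$, such that
\[
 w_f=U_\zeta f-U_1Sf
\]
vanishes on $\gamma_1\cap\{\phi\leq r_0+\eta\}$ for all $f$ supported near $r_0$. As before, $Sf$ is cut off beyond $r_0+\eta$. On $\gamma_2$ near $z$ we have
\[
 w_f(r)=(\zeta b)(r)f(r)+\int_{-\infty}^rR_2(r,r')f(r')\,\dd r',
\]
with $R_2$ smooth on $\{r'\leq r\}$. Since $w_f(z)=0$ for all $f$, we have $R_2(r_0,r')=0$ for $r'\leq r_0$ near $r_0$. Regarded as a function of $r$ and of $r-r'\geq0$, the kernel $R_2$ is therefore divisible by $r-r_0$.

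Let $\psi$ be a test function on $\gamma_2$, supported close to $z$, with $\psi(z)=0$. After division by $r-r_0$, the equation $w_f=\psi$ is again a Volterra equation of the second kind. Its solution gives a wave which vanishes near $\supp\mu_1$ and equals $\psi$ near $\supp\mu_2$. So $\mu_2(\psi)=0$, and near $z$ the distribution $\mu_2$ is a multiple of the evaluation at $z$.

Subtract this multiple from $\ell$, $\mu_1$ and $\mu_2$, and repeat the argument. Either we obtain zero, or the new last points coincide at an earlier point of $\gamma_1\cap\gamma_2$. The process ends after finitely many steps.
\end{proof}

Next we build approximate identities from products of $m-1$ waves, at polynomial cost. The squared modulus of a beam localizes to a geodesic, a familiar device (see for instance \cite{FO2}). Lemma~\ref{LemmaTrace} then localizes along the geodesic.

\begin{lemma}\label{LemmaApprox}
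Let $K\subset\U_g$ be compact. There is $\delta>0$ such that for each $k$ there are $C,L$ with the following property. For $y\in K$ and $0<\eta\leq1$, there are $u_1,\dots,u_{m-2}\in X_\delta$ and $v\in Y_\delta$, with $C^k$ norms at most $C\eta^{-L}$, and a probability density $\omega$ on $M$ supported within distance $\eta$ of $y$, such that
\[
 \|u_1\cdots u_{m-2}v-\omega\|_{L^1(M)}\leq C\eta .
\]
The same holds with $v\in X_\delta$ in place of $v\in Y_\delta$.
\end{lemma}

\begin{proof}
It suffices to consider $k\geq1$, small $\eta$, and $y$ near a fixed point $y_0\in\U^\delta$. Fix a ray through $y_0$, and $w\in X_\delta$ with $w(y_0)\neq0$. The set of points of $M$ within distance $\eta$ of $y$ contains a ball of radius $c\eta$. Let $0\leq\psi\leq1$ be supported in this ball and equal to $1$ on the concentric ball of half the radius, with $\|\psi\|_j\leq C_j\eta^{-j}$. Let $\gamma$ be a ray through the center of the ball which is close to the fixed ray, and let $u^\tau$ be the beam along $\gamma$.

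By Lemma~\ref{LemmaTrace}, or its time-reversed version, there is $v_0$ in $X_\delta$, or in $Y_\delta$, such that $w^{m-4}v_0=\psi$ on all of $\gamma$ and $\|v_0\|_k\leq C\eta^{-k'}$. We may assume $k'\geq1$. Then $|w^{m-4}v_0-\psi|\leq C\eta^{-k'}\dist(\cdot,\gamma)$. For $\tau=\eta^{-2k'-4}$, it follows from \eqref{EqBeam} that
\[
 \mathfrak m:=\int_M\psi|u^\tau|^2\,\dd V_g\geq c\eta\tau^{-n/2},\qquad
 \int_M|u^\tau|^2\,|w^{m-4}v_0-\psi|\,\dd V_g\leq C\eta^{-k'}\tau^{-(n+1)/2}.
\]
The ratio of the second quantity to the first is at most $C\eta$. So we may take $\omega=\psi|u^\tau|^2/\mathfrak m$ and $v=v_0/\mathfrak m$, and let the $u_j$ be $u^\tau$, $\overline{u^\tau}$ and $m-4$ copies of $w$.
\end{proof}

We note a consequence.
\begin{equation}\label{EqDense}
 \parbox{0.85\textwidth}{If $F\in L^\infty(M)$ is orthogonal to all products $u_1\cdots u_{m-2}v$ with $u_j\in X$ and $v\in Y$, or to all those with $u_j,v\in X$, then $F$ vanishes at each point of $\U_g$ at which it is continuous.}
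\end{equation}

\section{Interior determination}\label{SInterior}

We now assume \eqref{EqEquiv} and prove Theorem~\ref{ThmMain} in the following steps.
\begin{enumerate}
\item In \S\ref{SsLin}, we obtain a correspondence between linear waves on $M$ and on $\wt M$, and show that it is automatically continuous.
\item In \S\ref{SsRel}, we show that approximate quadratic relations between waves are preserved. This constrains the image of a beam.
\item In \S\ref{SsInter}, we use the interaction of four beams to show that point evaluations correspond to point evaluations.
\item In \S\ref{SsMfd} and \S\ref{SsCoeff}, we recover the manifold, the metric and the coefficients.
\end{enumerate}

\subsection{Higher order linearization}\label{SsLin}

Define
\[
 \cT(u_1,\dots,u_m;v)=\int_Mau_1\cdots u_mv\,\dd V_g .
\]
The solution of \eqref{EqMain} with data $\eps f$ is $\eps u^f+\eps^mw+O(\eps^{m+1})$, where $Pw=-a(u^f)^m$ and $w|_\Sigma=0$. By Green's formula, the coefficient of $\eps^m$ in $\langle\Lambda(\eps f),h\rangle$ is $-\cT(u^f,\dots,u^f;v^h)$. Polarize \eqref{EqEquiv}, and extend $A$ and $B$ complex linearly. This gives
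\begin{equation}\label{EqTensor}
 \wt\cT(\wt u^{Af_1},\dots,\wt u^{Af_m};\wt v^{Bh})=\cT(u^{f_1},\dots,u^{f_m};v^h).
\end{equation}

Let $u\in X$ have boundary value $f$ on $\Sigma$. We call $\wt u\in\wt X$ a \emph{partner} of $u$, and write $u\sim\wt u$, if $\wt u=\wt u^{Af}$ on $\U_{\wt g,\wt a}$. Since $A$ and $B$ are onto, \eqref{EqSupp} and \eqref{EqDense} show that this is equivalent to
\begin{equation}\label{EqPartner}
 \wt\cT(\wt u,\wt u^{Af_2},\dots,\wt u^{Af_m};\wt v^{Bh})=\cT(u,u^{f_2},\dots,u^{f_m};v^h)\quad\text{for all }f_2,\dots,f_m,h .
\end{equation}
Hence the relation $\sim$ is linear, and it is symmetric in the two systems. Partners $v\sim\wt v$ in $Y\times\wt Y$ are defined in the same way, using $B$, and have the analogous characterization. Every wave has a partner, which is unique on $\U_{\wt g,\wt a}$. Moreover, $\cT$ and $\wt\cT$ take equal values on partners. From now on, a tilde over a wave denotes a partner.

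The next argument is that of Grothendieck's closed graph theorem for inductive limits.

\begin{lemma}\label{LemmaCont}
For each $\delta>0$ there is $\wt\delta>0$ with the following property. For each $k$ there are $C,k'$ such that every $u\in X_\delta$ has a partner $\wt u\in\wt X_{\wt\delta}$ with $\|\wt u\|_k\leq C\|u\|_{k'}$. The same holds for $Y$, and with the two systems interchanged.
\end{lemma}

\begin{proof}
By \eqref{EqPartner}, the set $\mathcal R_j=\{(u,\wt u)\in X_\delta\times\wt X_{1/j}\colon u\sim\wt u\}$ is a closed subspace, hence a Fr\'echet space. The images of the projections $\mathcal R_j\to X_\delta$ cover $X_\delta$. By Baire's theorem, one of these images is not meager. By the open mapping theorem \cite[Theorem~2.11]{Rudin}, that projection is surjective and open. This is the assertion.
\end{proof}

\subsection{Transfer of quadratic relations}\label{SsRel}

\begin{lemma}\label{LemmaQuad}
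Let $\delta>0$, and let $\wt K\subset\U_{\wt g}$ be compact. There are $C$, $k$ and $\varrho\in(0,1)$ such that, for every finite collection $u_i,u_i'\in X_\delta$,
\[
 \sup_{\wt K}\Bigl|\wt a\sum_i\wt u_i\wt u_i'\Bigr|\leq C\Bigl(\sum_i\|u_i\|_k\|u_i'\|_k\Bigr)^{1-\varrho}\Bigl\|\sum_iu_iu_i'\Bigr\|_0^{\varrho}.
\]
\end{lemma}

\begin{proof}
Write $E=\sum_i\|u_i\|_k\|u_i'\|_k$ and $E_0=\|\sum_iu_iu_i'\|_0\leq E$. The left side does not depend on the choice of partners. By Lemma~\ref{LemmaCont} we may choose them, for a suitable $k$, so that $F=\wt a\sum_i\wt u_i\wt u_i'$ has $C^1$ norm at most $CE$ on $\wt M$.

Fix $y\in\wt K$ and $0<\eta\leq1$. Let $\wt w_1,\dots,\wt w_{m-2},\wt v$ be given by Lemma~\ref{LemmaApprox} on $\wt M$, with enough derivatives controlled. By Lemma~\ref{LemmaCont}, they have partners with $\|w_1\cdots w_{m-2}v\|_0\leq C\eta^{-L}$, where $C$ and $L$ are independent of $y$ and $\eta$. Therefore
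\begin{align*}
 |F(y)|&\leq C\eta E+\Bigl|\int_{\wt M}F\,\wt w_1\cdots\wt w_{m-2}\wt v\,\dd V_{\wt g}\Bigr|\\
 &=C\eta E+\Bigl|\int_Ma\Bigl(\sum_iu_iu_i'\Bigr)w_1\cdots w_{m-2}v\,\dd V_g\Bigr|\leq C\eta E+C\eta^{-L}E_0 .
\end{align*}
Optimizing in $\eta$ gives the estimate with $\varrho=1/(L+1)$.
\end{proof}

If $w$ vanishes on a ray and $u^\tau$ is the beam along it, then $w^Lu^\tau=O(\tau^{-L/2})$. This relation has degree $L+1$, so Lemma~\ref{LemmaQuad} does not apply to it. The key point is that it follows from quadratic relations.

\begin{prop}\label{PropBeam}
Let $u^\tau\in X_\delta$ be the beam along a ray $\gamma$ starting in $\cO_\delta$, and let $\wt K\subset\U_{\wt g}$ be compact. For every $J$ there is $L$ such that, for every $w\in X_\delta$ which vanishes on $\gamma$,
\[
 \sup_{\wt K}|\wt w|^{L}\,|\wt a\,\wt u^\tau|=O(\tau^{-J}),\qquad\tau\to\infty .
\]
\end{prop}

\begin{proof}
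Consider formal power series in $\xi$ and $\tau^{-1}$ with coefficients in $C^\infty(\gamma)$. Give $\tau^{-j}\xi^\alpha$ the weight $|\alpha|+2j$. By \eqref{EqAmp}, the amplitude of $\tau^{-j}u^\tau_\alpha$ begins with terms of weight $|\alpha|+2j$. These leading parts, for $|\alpha|+2j=l$, form a basis over $C^\infty(\gamma)$ of the homogeneous series of weight $l$, since the change of basis is triangular in $j$. Multiplication by a smooth function multiplies the leading part by the trace of that function on $\gamma$. By Lemma~\ref{LemmaTrace}, this trace can be prescribed arbitrarily within $X_\delta$.

Fix an integer $L_0$, and let $|\alpha|+2j=l\leq L_0$. Since $w|_\gamma=0$, the amplitude of $w\,\tau^{-j}u_\alpha^\tau$ has only terms of weight larger than $l$. We remove the terms of weight $l+1,\dots,L_0$ successively. This produces $w_{\alpha',j'}\in X_\delta$, independent of $\tau$, such that
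\begin{equation}\label{EqSyz}
 \Bigl\|w\,\tau^{-j}u_\alpha^\tau-\sum_{l<|\alpha'|+2j'\leq L_0}w_{\alpha',j'}\,\tau^{-j'}u^\tau_{\alpha'}\Bigr\|_0=O(\tau^{-L_0/2}).
\end{equation}
Here we used that $|\xi|^ie^{-c\tau|\xi|^2}=O(\tau^{-i/2})$.

Define functions on $\wt K$ by
\[
 \Xi_l=\max\bigl\{\tau^{-j}|\wt a\,\wt u^\tau_\alpha|\colon l\leq|\alpha|+2j\leq L_0\bigr\},\qquad \Xi_{L_0+1}=0 .
\]
Apply Lemma~\ref{LemmaQuad} to \eqref{EqSyz}, using the bounds in \eqref{EqBeam}. The partners $\wt w_{\alpha',j'}$ are bounded independently of $\tau$. Hence
\[
 |\wt w|\,\Xi_l\leq C\,\Xi_{l+1}+C\tau^{k-\varrho L_0/2},\qquad 0\leq l\leq L_0 .
\]
Iterating, we get $|\wt w|^{L_0+1}\Xi_0\leq C\tau^{k-\varrho L_0/2}$. Since $k$ and $\varrho$ depend only on $\delta$ and $\wt K$, it suffices to choose $L_0$ large and to put $L=L_0+1$.
\end{proof}

\subsection{Nonlinear interactions of Gaussian beams}\label{SsInter}

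\begin{prop}\label{PropPoint}
For each $\delta>0$ there is a compact set $\wt K\subset\U_{\wt g,\wt a}$ with the following property. If $x\in\U^\delta\setminus\Gamma$ and $a(x)\neq0$, then there are $y\in\wt K$ and $\lambda\neq0$ such that $\wt u(y)=\lambda u(x)$ whenever $u\sim\wt u$.
\end{prop}

\begin{proof}
Let $\wt\delta$ be given by Lemma~\ref{LemmaCont} for both $X_\delta$ and $Y_\delta$. Set $\wt K=\wt K_{\wt\delta}\cap\supp\wt a$, in the notation of \eqref{EqSupp}.

\emph{Step 1: interaction at $x$.} We use the configuration of null covectors from \cite{CLOP,FO}. Let $\theta_0$ be a null covector at $x$ in the direction of a time-reversed direct segment. Let $\theta_1$ be a null covector, not parallel to $\theta_0$, in the direction of a direct segment. The null directions in a three-dimensional subspace containing $\theta_0$ and $\theta_1$ form a circle. Choose two further directions $\theta_2,\theta_3$ on this circle close to $\theta_1$; they also belong to direct segments. Any three of the four covectors are independent. After multiplying them by nonzero real numbers, we may thus assume that $\theta_0+\theta_1+\theta_2+\theta_3=0$.

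Let $v^\tau\in Y_\delta$ and $u_1^\tau,u_2^\tau,u_3^\tau\in X_\delta$ be the beams along the prolonged segments $\gamma_0,\dots,\gamma_3$, with these covectors at $x$. The rays $\gamma_0$ and $\gamma_1$ do not meet before $x$, because $\gamma_1$ is direct there. They do not meet after $x$, because $\gamma_0$ is direct there in the reversed sense. The sum of the four phases vanishes at $x$ together with its differential, and its imaginary part is at least $c\dist(\cdot,x)^2$ on the common support of the cutoffs.

Fix $w_0\in X_\delta$ with $w_0(x)\neq0$. Rescale by $\tau^{1/2}$ around $x$ and use dominated convergence. Since a complex Gaussian has nonzero integral, we obtain a constant $c_0\neq0$ such that
\[
 \tau^{(n+1)/2}\int_Ma\,u\,u_1^\tau u_2^\tau u_3^\tau w_0^{m-4}v^\tau\,\dd V_g\to c_0u(x),\qquad u\in X .
\]
Choose partners in $\wt X_{\wt\delta}$ and $\wt Y_{\wt\delta}$ whose supremum norms grow at most polynomially in $\tau$, and put
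\[
 F_\tau=\tau^{(n+1)/2}\,\wt a\,\wt u_1^\tau\wt u_2^\tau\wt u_3^\tau\wt w_0^{m-4}\wt v^\tau\quad\text{on }\wt M .
\]
Then $\supp F_\tau\subset\wt K$, and
\begin{equation}\label{EqLimit}
 \int_{\wt M}F_\tau\wt u\,\dd V_{\wt g}\to c_0u(x)\quad\text{whenever }u\sim\wt u .
\end{equation}

\emph{Step 2: $F_\tau$ concentrates on a finite set.} Choose $\wt\delta_1$ with $\wt K\subset\wt\cV^+_{\wt\delta_1}$. Then choose $\delta_1\leq\delta$ such that every element of $\wt X_{\wt\delta_1}$ has a partner in $X_{\delta_1}$. Let $V\subset X_{\delta_1}$ be the space of sums $w_1+w_2$ with $w_i\in X_{\delta_1}$ and $w_i|_{\gamma_i}=0$. Apply Proposition~\ref{PropBeam} to $u_1^\tau$ and to $u_2^\tau$, with $J$ large. We obtain $L$ such that
\begin{equation}\label{EqConc}
 \sup_{\wt K}|\wt w|^L|F_\tau|\to0\quad\text{for all }w\in V .
\end{equation}

Fix $y\in\wt K$. Let $\mathcal J^d$ be the space of $d$-jets of elements of $\wt X$ at $y$. Since $y$ lies in the closure of the interior of $\U_{\wt g,\wt a}$, the $d$-jet of $\wt u$ at $y$ depends only on $u$. The resulting map $X_{\delta_1}\to\mathcal J^d$ is continuous by Lemma~\ref{LemmaCont}, and surjective by Lemma~\ref{LemmaJets}(2). Let $V^d\subset\mathcal J^d$ be the image of $V$. By Lemma~\ref{LemmaTwo}, the codimension of $V^d$ is at most the number of points of $\gamma_1\cap\gamma_2$.

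The projection $\mathcal J^d\to\mathcal J^{d-1}$ is surjective and maps $V^d$ onto $V^{d-1}$. So the codimension is nondecreasing in $d$, hence eventually constant. For large $d$, the space $V^d$ therefore contains the kernel of this projection. In coordinates $z$ centered at $y$, this kernel contains $(\theta\cdot z)^d$ for every null covector $\theta$ at $y$, by Lemma~\ref{LemmaJets}(2). Let $\theta$ run through a basis of null covectors. We find finitely many $w_i\in V$ with $\sum_i|\wt w_i|\geq c\dist(\cdot,y)^d$ near $y$.

Cover $\wt K$ by finitely many such neighborhoods, and let $\cS\subset\wt K$ be the set of their centers. By \eqref{EqConc}, there is $d'$ such that $\dist(\cdot,\cS)^{d'}F_\tau\to0$ uniformly. Now \eqref{EqLimit} shows that $u(x)=0$ whenever $\wt u$ vanishes to order $d'$ on $\cS$. Therefore the nonzero functional $\ell(\wt u):=u(x)$ on $\wt X$ has the form
\begin{equation}\label{EqJet}
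 \ell(\wt u)=\sum_{y\in\cS}D_y\wt u(y),
\end{equation}
where each $D_y$ is a differential operator which is zero or reduced at $y$.

\emph{Step 3: $\ell$ is a point evaluation.} Let $y\in\cS$ be a point of maximal time among those with $D_y\neq0$. By Lemma~\ref{LemmaJets}(1), there are two rays $\wt\gamma_1,\wt\gamma_2$, prolonging direct segments to $y$ in different directions, whose beams $\wt u^\tau\in\wt X_{\wt\delta_1}$ satisfy $\liminf|\ell(\wt u^\tau)|>0$. Apply Proposition~\ref{PropBeam} with the two systems interchanged, for the compact set $\{x\}$. If $\wt w\in\wt X_{\wt\delta_1}$ vanishes on $\wt\gamma_i$, we get
\[
 |\ell(\wt w)|^L\,|a(x)\,\ell(\wt u^\tau)|\to0 ,
\]
and so $\ell(\wt w)=0$. By Lemma~\ref{LemmaTwo},
\[
 \ell(\wt u)=\sum_{z\in\wt\gamma_1\cap\wt\gamma_2}c_z\wt u(z),\qquad \wt u\in\wt X_{\wt\delta_1}.
\]
Every $z\neq y$ in this sum is later than $y$. Subtract this formula from \eqref{EqJet}. By Lemma~\ref{LemmaJets}(1), the difference cannot have a latest nonzero term. Hence $c_z=0$ for $z\neq y$, the operator $D_y$ is the constant $c_y\neq0$, and all other $D_{y'}$ vanish. Thus $u(x)=c_y\wt u(y)$ for all partners.
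\end{proof}

\subsection{Determination of the manifold}\label{SsMfd}

We identify points through the values of solutions, in the spirit of \cite{LLS}. Call $x\in\U_{g,a}$ and $y\in\U_{\wt g,\wt a}$ \emph{related} if there is $\lambda\neq0$ such that $\wt u(y)=\lambda u(x)$ for all $u\sim\wt u$. Point evaluations are linearly independent, so each point is related to at most one point.

The relation is closed. Indeed, let $(x_j,y_j)\to(x,y)$ be related pairs, with factors $\lambda_j$. A wave with $u(x)\neq0$ shows that $\lambda_j$ converges. A wave with $\wt u(y)\neq0$ shows that the limit is not zero.

The points $x$ to which Proposition~\ref{PropPoint} applies are dense in $\U^\delta\cap\supp a$. So every point of this set is related to a point of the compact set $\wt K$. The same holds with the systems interchanged. The relation is thus the graph of a homeomorphism $\Psi\colon\U_{g,a}\to\U_{\wt g,\wt a}$, and there is a nowhere vanishing function $\lambda_+$ such that
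\begin{equation}\label{EqLambda}
 \Psi^*\wt u=\lambda_+u\quad\text{whenever }u\sim\wt u .
\end{equation}
It is real, since real waves have real partners.

Given $y=\Psi(x)$, Lemma~\ref{LemmaJets}(2) provides real waves $\wt u_0,\dots,\wt u_{\wt n+1}$ such that $\wt u_0(y)\neq0$ and the quotients $\wt u_j/\wt u_0$, $j\geq1$, are coordinates near $y$. In these coordinates, $\Psi$ has the components $u_j/u_0$. Hence $\Psi$ is smooth, and so is $\lambda_+=\Psi^*\wt u_0/u_0$. By symmetry, $\Psi^{-1}$ is smooth.

Let $\Omega$ and $\wt\Omega$ be the interiors of $\U_{g,a}$ and $\U_{\wt g,\wt a}$ in the extended manifolds. If they are nonempty, the chain rule gives $n\leq\wt n$ and $\wt n\leq n$. It also shows that $\dd\Psi$ is invertible on $\Omega$, and by continuity on $\U_{g,a}$. In particular, $\Psi(\Omega)=\wt\Omega$.

\subsection{Determination of the metric and the coefficients}\label{SsCoeff}

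By \eqref{EqLambda}, the operator $\lambda_+^{-1}(\Psi^*\wt P)\lambda_+$ annihilates $X$ on $\Omega$. So it is a multiple of $P$, as noted after Lemma~\ref{LemmaJets}. Both principal symbols are Lorentzian and $n\geq2$, so the factor is positive; call it $e^{2\beta}$. Comparing principal symbols, we find $\Psi^*\wt g=e^{-2\beta}g$. This identity shows that $\beta$ extends smoothly to $\U_{g,a}$.

Write $\lambda_+=c_+e^{\kappa\beta}$. By \eqref{EqConf}, there is a function $q'$ such that $(\Psi^*\wt P)e^{\kappa\beta}=e^{(\kappa+2)\beta}(\Box_g+q')$ as operators. Hence
\[
 c_+^{-1}(\Box_g+q')c_+=\Box_g+q .
\]
The first order terms give $\dd c_+=0$, and then $q'=q$. Applying the operator identity to $e^{-\kappa\beta}$ gives the formula for $\Psi^*\wt q$ in \eqref{EqResult}.

It remains to treat $a$ and the backward waves. Given $v\sim\wt v$, set
\[
 F=av-e^{-(n+1)\beta}\lambda_+^m\,\Psi^*(\wt a\wt v)\ \text{ on }\Omega,\qquad F=0\ \text{ on }M\setminus\Omega .
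\]
By \eqref{EqSupp}, the integrals $\cT$ and $\wt\cT$ may be taken over $\Omega$ and $\wt\Omega$. Changing variables in \eqref{EqTensor} and using \eqref{EqLambda}, we obtain
\[
 \int_MFu_1\cdots u_m\,\dd V_g=0,\qquad u_1,\dots,u_m\in X .
\]
On $\Omega$, the function $Fu_1$ is the restriction of a continuous function with compact support in $\U_{g,a}$, by \eqref{EqSupp} and \eqref{EqLambda}. In particular it is bounded. By \eqref{EqDense}, $Fu_1=0$ for all $u_1$. Hence
\begin{equation}\label{EqAv}
 av=e^{-(n+1)\beta}\lambda_+^m\,\Psi^*(\wt a\wt v)\quad\text{on }\U_{g,a}.
\end{equation}

For each $x\in\U_{g,a}$ there are real partners with $v(x)\neq0$ and $\wt v(\Psi(x))\neq0$, since each of these conditions excludes only a proper subspace of pairs. Near $x$, the function $\lambda_-=\Psi^*\wt v/v$ is smooth and nonzero, and
\begin{equation}\label{EqA}
 a=e^{-(n+1)\beta}\lambda_+^m\lambda_-\Psi^*\wt a .
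\end{equation}
Inserting this into \eqref{EqAv}, we see that $\Psi^*\wt v=\lambda_-v$ for all partners. This holds first where $a\neq0$, and then everywhere near $x$ by continuity. Thus $\lambda_-$ is globally defined. The argument used for $\lambda_+$ gives $\lambda_-=c_-e^{\kappa\beta}$ with $\dd c_-=0$, which proves \eqref{EqWaves}. Finally, $n+1-(m+1)\kappa=2-(m-1)\kappa$, so \eqref{EqA} is the last formula in \eqref{EqResult}. This completes the proof of Theorem~\ref{ThmMain}.\qed

\section{Boundary determination}\label{SBoundary}

So far we have not used the linear part of the DN map. It yields the following.

\begin{lemma}\label{LemmaBdy}
In Theorem~\ref{ThmMain}, suppose that $\U_{g,a}=\U_g$ and $\U_{\wt g,\wt a}=\U_{\wt g}$. Then $\Psi(\Gamma)=\wt\Gamma$, $c_+c_-=1$ on $\U_g$, and $\pa_\nu\beta=0$ on $\Gamma$.
\end{lemma}

\begin{proof}
Since $\Psi(\Omega)=\wt\Omega$, the map $\Psi$ takes $\Gamma$ onto $\wt\Gamma$. The coefficient of $\eps$ in \eqref{EqEquiv} gives
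\[
 \int_{\wt\Gamma}(\pa_{\wt\nu}\wt u^{Af})\,\wt v^{Bh}\,\dd S_{\wt g}=\int_\Gamma(\pa_\nu u^f)\,h\,\dd S_g .
\]
Change variables on the left and use \eqref{EqWaves}. As $h$ is arbitrary, we obtain
\[
 c_+c_-\bigl(\pa_\nu u^f+\kappa u^f\pa_\nu\beta\bigr)=\pa_\nu u^f\quad\text{on }\Gamma .
\]
The $1$-jet of $u^f$ at a point of $\Gamma$ is arbitrary, by Lemma~\ref{LemmaJets}(2). Hence $c_+c_-=1$ and $\pa_\nu\beta=0$ on $\Gamma$. Every point of $\U_g$ is joined to $\Gamma$ by a causal curve in $\U_g$, and $c_\pm$ are locally constant. So $c_+c_-=1$ on all of $\U_g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorSelf}]
Apply Lemma~\ref{LemmaBdy}, and restrict \eqref{EqWaves} to $\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorCal}]
By causality, $\langle\Lambda(\eps f),h\rangle$ does not change if $f$ is cut off after the support of $h$. Hence \eqref{EqEquiv} holds with $A=\mathrm{Id}$ and $Bh=(\dd S_g/\dd S_{\wt g})h$. For $x\in\Gamma$, \eqref{EqLambda} gives
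\[
 \wt u^f(\Psi(x))=\lambda_+(x)f(x)=\lambda_+(x)\wt u^f(x),\qquad f\in\cF_+ .
\]
By the independence of point evaluations, $\Psi(x)=x$ and $\lambda_+(x)=1$.

Thus $\Psi$ is a local diffeomorphism of manifolds with boundary, and its image is open in $\U_{\wt g}$. The image is also closed, being $\U_{\wt g}\cap\supp\wt a$, and it contains $\Gamma$. So it is all of $\U_{\wt g}$, and Lemma~\ref{LemmaBdy} applies.

On $\Gamma$ we have $\dd S_{\wt g}=e^{-n\beta}\dd S_g$, and therefore $c_+e^{\kappa\beta}=1$ and $c_-e^{\kappa\beta}=e^{n\beta}$. Multiplying these identities gives $(n-1)\beta=n\beta$. Hence $\beta=0$ and $c_\pm=1$ on $\Gamma$. It follows that $c_\pm=1$ on $\U_g$.
\end{proof}

\end{document}
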